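\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ave}[1]{\langle#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Quantum Bell Inequalities beyond Macroscopic Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analytical quantum Bell inequalities that follow from macroscopic locality cannot exclude any point of $Q^1$, the first level of the semidefinite hierarchy. We remove this limitation for bipartite scenarios with dichotomic observables by conditioning on the outcome of one party. When one party has two settings and the other has any number, the resulting closed-form inequality is strictly stronger than $Q^1$ and is saturated by every nonlocal extremal point of the quantum set. We classify these points. For two settings per party we derive an explicit inequality, containing one auxiliary angle, that is necessary and sufficient for a distribution with arbitrary marginals to be quantum.
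\end{abstract}

\maketitle

\section{Introduction}

In a bipartite Bell experiment, quantum theory predicts statistics of the form
\begin{equation}
P(a,b|x,y)=\langle\psi|\Pi^x_a\otimes\Pi^y_b|\psi\rangle ,
\end{equation}
with $\psi$ a unit vector and the $\Pi$'s projectors. The \emph{quantum set} $Q$ is the closure of the distributions obtained in finite dimension. It lies between the local polytope $L$ and the no-signaling polytope, and a constraint obeyed by all its points is called a \emph{quantum Bell inequality}. We write $nm22$ for the scenario with $n$ settings for Alice, $m$ for Bob, and outcomes $\pm1$.

In $2222$, the quantum values of the four correlators are described by the arcsine inequality of Tsirelson, Landau and Masanes \cite{TLM}. Navascu\'es, Pironio and Ac\'in included the marginals through the coefficients
\begin{equation}
D_{xy}=\frac{\ave{a_xb_y}-\ave{a_x}\ave{b_y}}{\sqrt{(1-\ave{a_x}^2)(1-\ave{b_y}^2)}},
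\end{equation}
and so described $Q^1$, the first level of their hierarchy \cite{NPA}. Yang, Navascu\'es, Sheridan and Scarani \cite{Yang} then deduced from macroscopic locality (ML) \cite{ML} that every Bell inequality in $nm22$ becomes a quantum one when its marginals are dropped and its correlators are replaced by $\frac2\pi\arcsin D_{xy}$. In $2n22$ their inequalities give exactly $Q^1$. No argument based on ML can do better, because ML is equivalent to membership in $Q^1$.

Other analytical bounds have since come from Bell operators \cite{Wolfe} and from information causality \cite{IC}. The sharpest results concern $2222$. Barizien and Bancal found its extremal points \cite{BB}, and no finite level of the hierarchy is exact there \cite{NoLevel}. Bell functionals with a quantum advantage have unique maximizers \cite{SWY,Liu}. Normal cones \cite{Wu} and descriptions through uncertainty relations \cite{Ram,Yu} have also been studied. Closest to our aim, Sun, Wang and Yu \cite{SWY} proved that every quantum point of $2222$ is a mixture of one pure two-qubit distribution and a local one. Their membership test asks whether eight inequalities in five unknown angles have a solution.

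This paper has three results. First, we extend the recipe of \cite{Yang} so that it cuts into $Q^1$ in every $nm22$ scenario with $n,m\ge2$. Second, we classify the extremal points of $Q$ in $2n22$ for all $n$, extending the case $n=2$ of \cite{BB}, and show that each nonlocal one saturates the new inequality (\ref{landau}). Third, we characterize $Q$ in $2222$ by the inequality (\ref{exact}), in which one unknown angle remains instead of five.

\section{Tools}

\subsection{Sign binning}

We first recall the argument of \cite{Yang}, leaving aside settings with a deterministic outcome. Let $A_x,B_y$ be the observables, and put $\Delta_x=\sqrt{1-\ave{a_x}^2}$. Consider the unit vectors $(A_x-\ave{a_x})\psi/\Delta_x$ together with their analogues for Bob. The real part of their Gram matrix is the covariance of a centered Gaussian vector, which models the fluctuations of the macroscopic intensities. Let $\alpha_x,\beta_y$ be the signs of its components. Their averages are
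\begin{align}
\overline{\alpha_x\beta_y}&=\frac2\pi\arcsin D_{xy},\nonumber\\
\overline{\alpha_x\alpha_{x'}}&=\frac2\pi\arcsin\frac{t_{xx'}-\ave{a_x}\ave{a_{x'}}}{\Delta_x\Delta_{x'}},\label{signs}
\end{align}
where $t_{xx'}=\mathrm{Re}\,\langle\psi|A_xA_{x'}|\psi\rangle$. The recipe of \cite{Yang} uses only the first line. The number $t_{xx'}$ is not observed, but the data restrict it.

\subsection{Conditioning on an outcome}

For $P(b|y)>0$, define $\theta_x^{b|y}\in[0,\pi]$ by
\begin{equation}
\cos\theta_x^{b|y}=\frac{\sum_a a\,P(a,b|x,y)}{P(b|y)} .
\end{equation}
Let $\psi_b$ be the normalized vector $\Pi^y_b\psi$. In the real inner product, $A_x\psi_b$ makes the angle $\theta_x^{b|y}$ with $\psi_b$. By the triangle inequality on the sphere, $\mathrm{Re}\,\langle\psi_b|A_xA_{x'}|\psi_b\rangle$ lies between $\cos(\theta_x^{b|y}+\theta_{x'}^{b|y})$ and $\cos(\theta_x^{b|y}-\theta_{x'}^{b|y})$. Averaging over $b$ gives, for every $y$,
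\begin{align}
&T^-_{xx'|y}\le t_{xx'}\le T^+_{xx'|y},\label{window}\\
&T^\pm_{xx'|y}=\sum_bP(b|y)\cos\big(\theta_x^{b|y}\mp\theta_{x'}^{b|y}\big).\nonumber
\end{align}
The ingredients of this step are known. Conditional averages are central to \cite{BB}, the bound for a single state is the uncertainty relation used in \cite{NDWU,Ram}, and conditioned moment matrices underlie the numerical hierarchies of \cite{Cond}.

To compare (\ref{window}) with ML, put
\[
E^\pm_{xx'|y}=\frac{T^\pm_{xx'|y}-\ave{a_x}\ave{a_{x'}}}{\Delta_x\Delta_{x'}} .
\]
Since $b$ is binary,
\[
\cos\theta_x^{b|y}=\ave{a_x}+\Delta_xD_{xy}\frac{b-\ave{b_y}}{\sqrt{1-\ave{b_y}^2}} .
\]
Hence the vector with components $\sqrt{P(b|y)}\sin\theta_x^{b|y}$, $b=\pm1$, has squared length $\Delta_x^2(1-D_{xy}^2)$. Let $\kappa_{xx'|y}\in[0,1]$ be the cosine of the angle between these vectors for $x$ and $x'$, with $\kappa=1$ if one of them vanishes. Then
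\begin{equation}
E^\pm_{xx'|y}=D_{xy}D_{x'y}\pm\kappa_{xx'|y}\sqrt{(1-D_{xy}^2)(1-D_{x'y}^2)} .\label{kappa}
\end{equation}
In particular $|E^\pm|\le1$, and
\begin{equation}
\frac\pi2\pm\arcsin E^\mp_{xx'|y}\ge\big|\arcsin D_{xy}\pm\arcsin D_{x'y}\big| ,\label{gain}
\end{equation}
with equality exactly when $\kappa_{xx'|y}=1$. Exchanging the parties defines $\tilde E^\pm_{yy'|x}$.

\subsection{Recipe for quantum Bell inequalities}

Take a linear combination of products of two signs, and an upper bound on it that holds for all values of the signs. Products of two signs of the same party are now allowed. Substitute term by term, according to the sign of each coefficient,
\begin{align}
\alpha_x\beta_y&\to\tfrac2\pi\arcsin D_{xy},\nonumber\\
\pm\alpha_x\alpha_{x'}&\to\pm\tfrac2\pi\arcsin E^\mp_{xx'|y},\label{recipe}\\
\pm\beta_y\beta_{y'}&\to\pm\tfrac2\pi\arcsin\tilde E^\mp_{yy'|x},\nonumber
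\end{align}
with any choice of the conditioning settings. By (\ref{signs}) and (\ref{window}), no term exceeds the average it replaces. The result is therefore a quantum Bell inequality.

This family contains all the sign-binning inequalities of \cite{Yang}. Moreover, suppose that $\beta_y$ enters a Bell inequality only through $\beta_y(\alpha_x\pm\alpha_{x'})$. Replacing this term by its maximum over $\beta_y$, namely $1\pm\alpha_x\alpha_{x'}$, leaves the bound unchanged. By (\ref{gain}), the resulting quantum inequality implies the old one.

\section{Case studies}

\subsection{The $3322$ scenario}

The correlator part of $I_{3322}$ \cite{CG} reads
\[
(\alpha_1+\alpha_2)(\beta_1+\beta_2)+\beta_3(\alpha_1-\alpha_2)+\alpha_3(\beta_1-\beta_2)\le4 .
\]
Maximizing over $\alpha_3,\beta_3$ and applying (\ref{recipe}), we obtain
\begin{equation}
\sum_{x,y\le2}\arcsin D_{xy}-\arcsin E^+_{12|3}-\arcsin\tilde E^+_{12|3}\le\pi .
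\end{equation}
This has less slack than the corresponding inequality of \cite{Yang} whenever one of the two factors $\kappa$ is below one.

\subsection{$2n22$: reaching all nonlocal extremal points}

Let $x\in\{0,1\}$ and drop the label $xx'$. For the Clauser-Horne-Shimony-Holt (CHSH) inequality on settings $y,y'$, the recipe gives $T^-_y\le T^+_{y'}$. In this form the inequality follows directly from (\ref{window}), so it also holds when Bob has more than two outcomes. For binary outcomes, the two orderings of $y,y'$ combine into
\begin{multline}
\big|D_{0y}D_{1y}-D_{0y'}D_{1y'}\big|\\
\le\sum_{k=y,y'}\kappa_k\sqrt{(1-D_{0k}^2)(1-D_{1k}^2)} .\label{landau}
\end{multline}
With every $\kappa_k$ replaced by $1$, these are the arcsine inequalities that define $Q^1$ \cite{Yang}. So (\ref{landau}) implies membership in $Q^1$, and Sec.~\ref{examples} shows that it is strictly stronger.

The factors $\kappa_k$ are exactly what is needed at the extremal points. We prove the following in Appendix~\ref{app:ext}.

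\emph{A nonlocal distribution in $2n22$ is extremal in $Q$ if and only if it comes from real projective measurements on a real pure two-qubit state, and its restriction to some two settings of Bob is a nonlocal extremal point of $2222$. These two settings saturate} (\ref{landau}).

The local extremal points are the deterministic ones, so this lists the extremal points of $Q$ for every $n$. In particular, extremality in $2n22$ never needs three or more of Bob's settings to fix the state and Alice's measurements.

\subsection{$2222$: a necessary and sufficient inequality}

A no-signaling distribution that satisfies all CHSH inequalities is local \cite{Fine}. For any other, we can relabel so that
\begin{equation}
h=\frac14\Big[\sum_{x,y=0}^1(-1)^{xy}\ave{a_xb_y}-2\Big]>0 .
\end{equation}
As coordinates we use the probabilities of the eight events that lose the CHSH game, as in \cite{Bierhorst}:
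\begin{equation}
\begin{aligned}
\mu_{41}&=P(-,+|0,0),&\mu_{21}&=P(-,+|1,0),\\
\mu_{32}&=P(-,+|0,1),&\mu_{12}&=P(+,+|1,1),\\
\mu_{23}&=P(+,-|0,0),&\mu_{43}&=P(+,-|1,0),\\
\mu_{14}&=P(+,-|0,1),&\mu_{34}&=P(-,-|1,1).
\end{aligned}\label{mu}
\end{equation}
Indices are taken modulo 4. For $0<\varphi<\pi/2$, let $\bar\varphi=\pi/2-\varphi$ and
\begin{equation}
W_\varphi(\xi,\eta)=\frac{(\xi+\eta)\cos^2\varphi+2\sqrt{\xi\eta}\,\cos\varphi}{\sin^2\varphi}.
\end{equation}
Compute in turn
\begin{align}
\nu_{34}&=\min\{\mu_{34},\,W_\varphi(\mu_{23},\mu_{43})-h-\mu_{32}\},\nonumber\\
\nu_{41}&=\min\{\mu_{41},\,W_{\bar\varphi}(\nu_{34},\mu_{14})-h-\mu_{43}\},\label{nu}\\
\nu_{21}&=\min\{\mu_{21},\,W_{\bar\varphi}(\mu_{12},\mu_{32})-h-\mu_{23}\}.\nonumber
\end{align}
\emph{The distribution is quantum if and only if, for some $\varphi$ and after one of the eight index permutations $i\mapsto k\pm i$, these three numbers are nonnegative and}
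\begin{equation}
h+\mu_{12}+\mu_{14}\le W_\varphi(\nu_{41},\nu_{21}).\label{exact}
\end{equation}

The proof is in Appendix~\ref{app:exact} and has two steps. Write $\varphi_i=\varphi$ for odd $i$ and $\varphi_i=\bar\varphi$ for even $i$. We first show that $P$ is quantum exactly when there are $\varphi$ and numbers $0\le\nu_{ij}\le\mu_{ij}$ with
\begin{equation}
h+\nu_{i,i-1}+\nu_{i,i+1}\le W_{\varphi_i}(\nu_{i-1,i},\nu_{i+1,i})\label{system}
\end{equation}
for $i=1,\dots,4$. When these are equalities, the $\nu_{ij}$ are the losing probabilities of a two-qubit component, and the differences $\mu_{ij}-\nu_{ij}$ are weights of deterministic strategies. We then show that (\ref{system}) can always be solved with five of the eight differences equal to zero, in a fixed pattern. This makes the system triangular.

The pattern leaves room for three deterministic points, as in the faces found in \cite{Goh,Liu}. By \cite{NoLevel}, no finite level of the hierarchy implies the criterion. In larger scenarios it is a necessary condition on any two settings per party, after any grouping of their outcomes into two classes.

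\subsection{Two examples}\label{examples}

For $0\le\gamma\le1$, take $\ave{b_0}=-3/5$, all other marginals zero, and
\begin{align*}
\ave{a_0b_0}&=2/5,&\ave{a_1b_0}&=0,\\
\ave{a_0b_1}&=1,&\ave{a_1b_1}&=-\gamma .
\end{align*}
This is a valid distribution, and it is local iff $\gamma\le3/5$. Since $D_{00}=1/2$, $D_{10}=0$, $D_{01}=1$ and $D_{11}=-\gamma$, it lies in $Q^1$ iff $\gamma\le\sqrt3/2\approx0.866$. On the other hand $T_0^-=-\sqrt{15}/5$ and $T_1^+=-\gamma$, so (\ref{landau}) requires $\gamma\le\sqrt{15}/5\approx0.775$. Repeating settings carries this separation to every $nm22$ scenario with $n,m\ge2$.

The exact condition goes further. Here $\mu_{41}=\mu_{32}=0$, so (\ref{system}) demands $h+\nu_{12}\le\nu_{21}\cot^2\varphi$ and $h+\nu_{21}\le\nu_{12}\tan^2\varphi$. This is impossible for $h>0$. The quantum threshold is thus $\gamma=3/5$, an instance of the quantum voids of \cite{Rai}.

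As a check on a curved part of the boundary, consider Hardy's conditions $\mu_{41}=\mu_{14}=\mu_{12}=0$, under which $h$ is the Hardy probability. Take (\ref{system}) with equalities, as Lemma~\ref{lem:system} allows, and put $c=\cos\varphi$, $k=\cot^2\varphi$. Then $\nu_{21}=h/k$, $\nu_{32}=k(h+\nu_{21}+\nu_{23})$, $\nu_{34}=k(h+\nu_{43})$ and $h=c\sqrt{\nu_{23}\nu_{43}}$. Normalization and $\nu_{23}+\nu_{43}\ge2h/c$ give
\[
1\ge2h+\sum\nu_{ij}\ge h\,\frac{1+c}{c^2(1-c)} .
\]
Optimizing over $c$ returns the known bound $h\le(5\sqrt5-11)/2$ \cite{Hardy}.

\section{Conclusion}

Conditioning on one party's outcome gives closed-form quantum Bell inequalities that include those of sign binning and are not limited by $Q^1$. In $2n22$ they touch the quantum set at all its nonlocal extremal points, which we have classified. In $2222$, inequality (\ref{exact}) describes the quantum set itself.

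Some gaps remain. We have not eliminated the last angle from (\ref{exact}). Inequality (\ref{landau}) is not sufficient, and we have no counterpart of (\ref{exact}) for $n>2$. When both parties have three or more settings, our recipe excludes points of $Q^1$, but we do not claim that it implies membership in $Q^1$.

\appendix

\section{Geometry of Two Binary Settings}\label{app:geo}

In the appendices Alice has two settings. A no-signaling distribution is then a family of vectors
\[
v_{b|y}=P(b|y)\,\big(1,\cos\theta_0^{b|y},\cos\theta_1^{b|y}\big)
\]
whose sum $\bar v=v_{+|y}+v_{-|y}$ does not depend on $y$. Nonnegative multiples of quantum or local distributions will also be called quantum or local.

For $\varphi\in[0,\pi/2]$, let $A_{0,1}=Z\cos\varphi\pm X\sin\varphi$, with $Z,X$ Pauli matrices. Let $K_\varphi$ be the image of the real positive semidefinite $2\times2$ matrices under
\begin{equation}
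\sigma\mapsto(\Tr\sigma,\Tr\sigma A_0,\Tr\sigma A_1).\label{map}
\end{equation}
Let $Q_\varphi$ be the set of no-signaling distributions with all $v_{b|y}\in K_\varphi$. We call a setting of Bob \emph{sharp} if both its vectors are nonzero and lie on the boundary of $K_\varphi$. The following reduction is standard; see \cite{Masanes,Ram} for $2222$.

\begin{lemma}\label{lem:jordan}
(a) $Q=\conv\bigcup_\varphi Q_\varphi$, and $Q_0,Q_{\pi/2}\subset L$.

(b) If $P\in Q_\varphi$ is nonlocal, then $\bar v$ is interior to $K_\varphi$. In that case a setting is sharp or deterministic iff $v_{+|y}$ is extremal in $K_\varphi\cap(\bar v-K_\varphi)$, and iff it is realized by a real projective measurement on a real two-qubit purification of Alice's state.
\end{lemma}

\begin{proof}
For $\varphi=0,\pi/2$, Alice's settings agree up to a sign, so the distribution is local. Otherwise (\ref{map}) is a bijection from real symmetric matrices to $\mathbb R^3$. A point of $Q_\varphi$ then gives matrices $\sigma_{b|y}\ge0$ with a common sum $\rho$, and Bob can prepare them by measuring a purification of $\rho$ \cite{HJW}.

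Conversely, Jordan's lemma splits Alice's observables into blocks of size at most two. Each block contributes a multiple of a point of some $Q_\varphi$, because only the real parts of the conditional states matter. The union of the $Q_\varphi$ is compact, so its convex hull is closed. This proves (a).

If $\rho$ has rank one, all $\sigma_{b|y}$ are proportional to it and $P$ is a product. If $\rho>0$, the extremal points of $\{\sigma:0\le\sigma\le\rho\}$ are the matrices $\sqrt\rho\,\Pi\sqrt\rho$ with $\Pi$ a real projector. This proves (b).
\end{proof}

Now fix $0<\varphi<\pi/2$. Write $c_i=\cos\varphi_i$, $s_i=\sin\varphi_i$, $W_i=W_{\varphi_i}$, and $c=c_1$, $s=s_1$. Alice's deterministic strategies are the corners of a square,
\begin{align*}
e_1&=(1,1,1),&e_2&=(1,1,-1),\\
e_3&=(1,-1,-1),&e_4&=(1,-1,1).
\end{align*}
The boundary of $K_\varphi$ consists of the vectors $p\,(1,\cos(\omega-\varphi),\cos(\omega+\varphi))$. We identify their rays with the points of an ellipse inscribed in the square. The contact points
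\begin{equation}
f_i=c_i^2e_i+c_{i+1}^2e_{i+1}\label{contact}
\end{equation}
cut the ellipse into four closed arcs $I_i$, running from $f_{i-1}$ to $f_i$, with interiors $I_i^\circ$. For instance, $I_1$ is $|\omega|\le\varphi$. The parametrization gives
\begin{equation}
\begin{aligned}
\cos(\theta_0+\theta_1)&=\cos2\varphi\quad\text{on }I_1\cup I_3,\\
\cos(\theta_0-\theta_1)&=\cos2\varphi\quad\text{on }I_2\cup I_4 .
\end{aligned}\label{arcs}
\end{equation}
The symmetries of the square preserve this picture, up to $\varphi\leftrightarrow\bar\varphi$.

Expand $v=we_i+\xi e_{i-1}+\eta e_{i+1}$ and put $z=[s_i^2w-c_i^2(\xi+\eta)]/(2c_i)$. Then
\begin{equation}
v\in K_\varphi\iff\xi,\eta\ge0\ \text{ and }\ z^2\le\xi\eta .\label{cone}
\end{equation}
Indeed, for $i=1$ the matrix $\sigma$ has trace $p=w+\xi+\eta$ and Bloch components $w/c$ and $(\eta-\xi)/s$, so $\det\sigma=(\xi\eta-z^2)/s^2$. On the boundary, $w=pc\cos\omega$ and $z=p(\cos\omega-c)/2$. It follows that on $I_i$ we have $z=\sqrt{\xi\eta}$, that is $w=W_i(\xi,\eta)$, and that $z>0$ on $I_i^\circ$.

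In $2222$, let $v_1,v_2,v_3,v_4$ stand for $v_{+|0},v_{+|1},v_{-|0},v_{-|1}$.

\begin{lemma}\label{lem:coord}
Every no-signaling distribution in $2222$ satisfies
\begin{multline}
v_i=(h+\mu_{i,i-1}+\mu_{i,i+1})\,e_i\\
+\mu_{i-1,i}\,e_{i-1}+\mu_{i+1,i}\,e_{i+1}.\label{expand}
\end{multline}
If $v_i\in I_i$ for all $i$, then
\begin{equation}
h=\sum_ic_i\sqrt{\mu_{i-1,i}\,\mu_{i+1,i}} .\label{sum}
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of $e_{i\pm1}$ are read off from (\ref{mu}). Call the remaining coefficient $w_i$. No-signaling says $v_1+v_3=v_2+v_4$, and the only linear relation among the corners is $e_1+e_3=e_2+e_4$. Hence $w_i-\mu_{i,i-1}-\mu_{i,i+1}$ is independent of $i$. By normalization it equals $(1-\sum\mu_{ij})/2$, which is $h$.

For (\ref{sum}), add the four equations $s_i^2w_i=s_i^2W_i$. Each $\mu_{ij}$ appears linearly with coefficient $s_i^2$ on the left and $c_j^2=s_i^2$ on the right. These terms cancel, and $\sum_is_i^2=2$.
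\end{proof}

Through (\ref{expand}), $(h,\mu)$ are linear coordinates on unnormalized distributions, and (\ref{sum}) holds for these as well.

\section{Extremal Points of the Quantum Set in $2n22$}\label{app:ext}

We use one direction of Theorem 1 of \cite{BB}, with the parties exchanged: a nonlocal point of $2222$ is extremal in $Q$ if
\begin{equation}
\sum_{x,y}(-1)^{xy}\arcsin\big(b_y\cos\theta_x^{b_y|y}\big)=\pi\label{bb}
\end{equation}
for all $b_0,b_1\in\{\pm1\}$.

Let $P$ be a nonlocal extremal point of $Q$ in $2n22$. By Lemma~\ref{lem:jordan} it lies in some $Q_\varphi$ with $0<\varphi<\pi/2$, and $\bar v$ is interior. At fixed $\bar v$ the settings can be varied independently, so each is sharp or deterministic. A sharp setting is a \emph{chord} of the ellipse through $\bar v$. There is at least one chord, and distinct chords cross. We will repeatedly use that $P$ cannot be the sum of a quantum distribution and a nonzero local one.

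\begin{lemma}\label{lem:moves}
For each $i$, (a) some chord has an end in $I_i$, and (b) some chord has no end in $I_i^\circ$.
\end{lemma}

\begin{proof}
(a) By symmetry, suppose that no end lies in $I_3$. Use the coordinates (\ref{cone}) with $i=1$. Let $\Phi$ be the linear map that keeps $\xi,\eta,z$ fixed while $c$ is replaced by $c'=\cos\varphi'<c$. It sends $K_\varphi$ onto $K_{\varphi'}$ and changes only
\[
w=\frac{c^2(\xi+\eta)+2cz}{1-c^2}.
\]
Thus $v=\Phi v+g(v)e_1$ with $g$ linear. On the ellipse, at fixed $\xi,\eta,z$,
\[
\frac{\partial w}{\partial c}=\frac{w+c^2p}{cs^2}=\frac{p\,(\cos\omega+c)}{s^2},
\]
which is positive outside $I_3$. For $c'$ close to $c$, therefore, $g$ is positive on the finitely many ends, and hence on $\bar v$. By linearity, the vectors $\Phi v_{b|y}$ form a quantum distribution, and the vectors $g(v_{b|y})e_1$ form a nonzero local one. This is a contradiction.

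(b) Suppose that every chord has an end in $I_i^\circ$. Subtract $\epsilon e_i$ from one such end in each sharp setting, and from the vector $\bar v$ in each deterministic setting. Since $z>0$ on $I_i^\circ$, all vectors stay in $K_\varphi$ for small $\epsilon>0$. We have removed a multiple of a deterministic distribution, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:chords}
Some chord joins $I_1$ to $I_3$, and some chord joins $I_2$ to $I_4$. They can be chosen so that at least one of their ends is not a contact point.
\end{lemma}

\begin{proof}
Let $\iota$ be the involution of the ellipse that exchanges the two points on each line through $\bar v$. Suppose that no chord joins $I_1$ to $I_3$. By Lemma~\ref{lem:moves}(a) there are ends $u\in I_1$ and $u'\in I_3$. Their chords are distinct and cross. So along one of the two arcs from $u$ to $u'$ we meet $u,\iota u',\iota u,u'$ in this order. By symmetry, let it be the arc containing $I_2$.

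As $\iota u'\notin I_1$ and $\iota u\notin I_3$, both points lie in $I_2^\circ$. The other arc from $u$ to $u'$ is mapped between them, so $\iota(I_4)\subset I_2^\circ$. This excludes $\iota(I_2)\subset I_4^\circ$, and so the same side occurs for every choice of $u,u'$. Thus every end in $I_1\cup I_3\cup I_4$ has its partner in $I_2^\circ$, contradicting Lemma~\ref{lem:moves}(b). The same argument gives a chord from $I_2$ to $I_4$.

Now suppose that all chords joining opposite arcs have only contact points as ends. The two chords just found coincide or cross. In either case one of them is a diagonal, say $f_1f_3$.

If $f_2f_4$ is also a chord, there is no third one, since it would cross both diagonals and join opposite open arcs. Then $\bar v=(f_1+f_3)/2=(f_2+f_4)/2$. By (\ref{contact}), a hidden variable equal to $e_i$ with probability $c_i^2/2$ reproduces $P$, contrary to nonlocality.

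If $f_2f_4$ is not a chord, each remaining chord crosses $f_1f_3$ without joining opposite arcs. It therefore joins $I_1^\circ$ to $I_2^\circ$, or $I_3^\circ$ to $I_4^\circ$. Chords of these two kinds do not cross, so by symmetry we may assume that all are of the first kind. Subtract $\epsilon c_1^2e_1$ and $\epsilon c_2^2e_2$ from their respective ends. Subtract the sum $\epsilon f_1$ from the end $f_1$ of each diagonal setting, and from $\bar v$ in each deterministic setting. This removes a nonzero local distribution and, for small $\epsilon$, leaves all vectors in $K_\varphi$. That is a contradiction.
\end{proof}

\begin{theorem}
A nonlocal distribution $P$ in $2n22$ is extremal in $Q$ iff both of the following hold:

(i) $P\in Q_\varphi$ for some $\varphi$, with every setting sharp or deterministic;

(ii) its restriction to some two settings $y,y'$ is a nonlocal extremal point of $2222$.

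These settings, suitably ordered, satisfy $T^-_y=T^+_{y'}$.
\end{theorem}

\begin{proof}
Let $P$ be extremal. We have already shown (i). Restrict $P$ to the two settings $y,y'$ of Lemma~\ref{lem:chords}, and label their outcomes so that $v_i\in I_i$. At least one term of (\ref{sum}) is positive, so the restriction is nonlocal. For either outcome, the first setting contributes $\pi-2\varphi$ to (\ref{bb}) and the second contributes $2\varphi$. Hence (ii) holds. By (\ref{arcs}), $T_y^-=\cos2\varphi=T^+_{y'}$. Applied with $n=2$, this argument also shows that any pair as in (ii) satisfies the last assertion.

Conversely, assume (i) and (ii), and write $P$ as a mixture of points $P_r\in Q_{\varphi^{(r)}}$. By (ii), each $P_r$ agrees with $P$ on $y,y'$, and so has the same $\bar v$. By (\ref{window}), both $\cos2\varphi^{(r)}$ and $\cos2\varphi$ lie between the equal numbers $T^-_y$ and $T^+_{y'}$. Hence $\varphi^{(r)}=\varphi$. Lemma~\ref{lem:jordan}(b) now gives $P_r=P$ on every setting.
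\end{proof}

By Lemma~\ref{lem:jordan}(b), condition (i) is the two-qubit condition stated in the main text.

\section{Inequality (\ref{exact}) Characterizes the Quantum Set in $2222$}\label{app:exact}

The first lemma follows from Theorem 1 of \cite{SWY}. We include a short proof for completeness. As in that work, the starting point is the determinant of the Bell operator.

\begin{lemma}\label{lem:one}
In $2222$, each $P\in Q$ lies in $\conv(Q_\varphi\cup L)$ for some $\varphi$.
\end{lemma}

\begin{proof}
Put $\tau=\cos^2\varphi$. For a linear functional $F$ that is strictly positive on $L$, let $J_F$ be the set of $\tau\in[0,1]$ for which $F$ is not strictly positive on $Q_\varphi$. We first show that $J_F$ is empty or a closed interval.

Give Bob qubit observables of the same form as Alice's, with parameter $\tau'$, and let $\hat F(\tau,\tau')$ be the Bell operator. It is positive definite on the boundary of $[0,1]^2$, where one party's observables commute. By Lemma~\ref{lem:jordan}(b), every nonlocal extremal point of $Q_\varphi$ is realized with such observables. Hence $\tau\in J_F$ iff $d=\det\hat F$ vanishes for some $\tau'$. In particular, $J_F$ is closed.

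In the eigenbasis of $B_0$,
\[
\hat F=G_0\otimes\proj0+G_1\otimes\proj1+M\otimes\proj\chi,
\]
where $B_1\chi=\chi$ and $|\langle0|\chi\rangle|^2=\tau'$. The $2\times2$ matrices $G_k$ and $G_k+M$ correspond to deterministic answers of Bob, so they are positive definite. Sylvester's determinant identity gives
\[
d=\det(G_0G_1)\det\!\big[1+\big(\tau'G_0^{-1}+(1-\tau')G_1^{-1}\big)M\big].
\]
Thus $d$ has degree at most two in $\tau'$, and by symmetry also in $\tau$. Write
\[
d=q_0(1-\tau')^2+q_1\tau'(1-\tau')+q_2\tau'^2 .
\]
The $q_k(\tau)$ have degree at most two, and $q_0,q_2>0$ on $[0,1]$. With $\delta=q_1^2-4q_0q_2$, we have $\tau\in J_F$ iff $q_1<0$ and $\delta\ge0$. At $\tau=0,1$ the matrices $G_0,G_1,M$ commute, so $d$ is a product of two affine functions of $\tau'$ that are positive on $[0,1]$. There $q_1>0$ and $\delta\ge0$.

Suppose that $\tau_1<\tau_2<\tau_3$, with $\tau_1,\tau_3\in J_F$ and $\tau_2\notin J_F$. Then $q_1$ has zeros $\zeta\in(0,\tau_1)$ and $\zeta'\in(\tau_3,1)$, and is negative between them. So $\delta<0$ at $\zeta,\tau_2,\zeta'$, while $\delta\ge0$ at $0,\tau_1,\tau_3,1$. For small $\epsilon>0$, the polynomial $\delta+\epsilon$ changes sign six times, although its degree is at most four. This contradiction proves the claim.

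Now suppose that the lemma fails for $P$. For each $\tau$, the functionals that are negative at $P$ and strictly positive on $Q_\varphi\cup L$ form a nonempty convex set $C_\tau$. Since $P\in Q$, each $F\in C_\tau$ takes a negative value at some parameter below $\tau$ or at some parameter above it. It cannot do both, because $J_F$ is an interval that misses $\tau$. Both alternatives are open conditions on $F$, so the same one holds throughout $C_\tau$. Since $J_F$ is closed, a given $F$ also serves for all nearby $\tau$, with the same alternative. The alternative is therefore constant on $[0,1]$. But it is ``above'' at $\tau=0$ and ``below'' at $\tau=1$.
\end{proof}

\begin{lemma}\label{lem:system}
Let $h>0$ and $\mu\ge0$. Then $(h,\mu)$ is quantum iff (\ref{system}) has a solution with $0<\varphi<\pi/2$ and $0\le\nu\le\mu$. If so, it has one in which all four constraints are equalities.
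\end{lemma}

\begin{proof}
If $(h,\mu)$ is quantum, Lemma~\ref{lem:one} splits it into a multiple $(h',\nu)$ of a point of $Q_\varphi$ and a local remainder. The remainder obeys CHSH, so $h'\ge h$, and $0\le\nu\le\mu$. As $h'>0$, the angle is not $0$ or $\pi/2$. Equations (\ref{cone}) and (\ref{expand}) give (\ref{system}).

Conversely, fix an angle for which a solution exists, and take the solution with least $\sum\nu_{ij}$. Since $W_i\ge h>0$, one argument of each $W_i$ is positive. If constraint $i$ were strict, we could lower that argument without harming any other constraint. So all four are equalities, and $(h,\nu)$ is quantum by (\ref{cone}) and (\ref{expand}). Finally, the point with $\mu_{ij}=1$ and all other coordinates zero has $v_i=v_j=e_i$, so it is deterministic. Adding these points with weights $\mu_{ij}-\nu_{ij}$ gives $(h,\mu)$.
\end{proof}

\begin{lemma}\label{lem:tree}
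If $(h,\mu)$ is quantum and $h>0$, then after a permutation $i\mapsto k\pm i$ the system (\ref{system}) has a solution with $\nu_{ij}=\mu_{ij}$ for all $ij\notin\{21,41,34\}$.
\end{lemma}

\begin{proof}
These permutations preserve the system, up to $\varphi\leftrightarrow\bar\varphi$. Assume first that all $\mu_{ij}>0$. At fixed $\mu$, let $h^*\ge h$ be the largest value for which (\ref{system}) has a solution $(\varphi,\nu)$. It is attained, because the conditions $W_i\ge h$ keep $\varphi$ away from $0$ and $\pi/2$. A solution for $h^*$ is also one for $h$. We show that it has the required form.

\emph{Optimality conditions.} In the variables $m_{ij}=\sqrt{\nu_{ij}}\in[0,\sqrt{\mu_{ij}}]$ the problem is smooth. Lowering $h^*$ relaxes all four constraints, so the Karush-Kuhn-Tucker conditions apply. They give multipliers $\lambda_i\ge0$ of sum one, which vanish on strict constraints. Denote by $m,m'$ the variables $m_{i\mp1,i}$, which are not both zero. Put $r_i=c_imm'$. Then
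\begin{align}
W_i-r_i&=\frac{c_i(m+c_im')(m'+c_im)}{s_i^2}>0,\label{factor}\\
\frac{\partial W_i}{\partial\varphi_i}&=-\frac{2}{sc}\,(W_i-r_i).\nonumber
\end{align}
With $N_i=\lambda_i(W_i-r_i)$, stationarity in $\varphi$ reads
\begin{equation}
N_1+N_3=N_2+N_4 .\label{balance}
\end{equation}
Half the derivative of the Lagrangian in $m_{ij}$ is
\begin{equation}
R_{ij}=\lambda_j\frac{c_j(c_jm_{ij}+m_{i+2,j})}{s_j^2}-\lambda_im_{ij}.
\end{equation}
It satisfies $R_{ij}\ge0$ if $\nu_{ij}>0$, and $R_{ij}\le0$ if $\nu_{ij}<\mu_{ij}$.

\emph{No multiplier vanishes.} By (\ref{balance}), at most one odd and one even index have a zero multiplier. If $\lambda_j=0$ and $\nu_{ij}>0$, then $R_{ij}\ge0$ forces $\lambda_i=0$. Each $j$ has some $\nu_{ij}>0$. So if any multiplier vanishes, exactly two adjacent ones $\lambda_i,\lambda_j$ do, and $\nu_{ji},\nu_{ij}$ are the only nonzero arguments of $W_i,W_j$. Then
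\[
h^*+\nu_{ij}\le\nu_{ji}\,c_i^2/s_i^2,\qquad h^*+\nu_{ji}\le\nu_{ij}\,s_i^2/c_i^2 ,
\]
which is impossible. Thus all $\lambda_i>0$, and all constraints are equalities. Also, $\nu_{ij}=0$ would give $R_{ij}>0$ together with $\nu_{ij}<\mu_{ij}$. Hence all $\nu_{ij}$ and all $r_i$ are positive.

\emph{The pattern.} By (\ref{sum}), $h^*=\sum_ir_i$. Equality in constraint $i$ therefore gives
\begin{equation}
\frac{N_i}{\lambda_i}=r_{i+2}+\sum_{j=i\pm1}(\nu_{ij}+r_j).\label{Ni}
\end{equation}
Write $i\to j$ if $\nu_{ij}<\mu_{ij}$. In that case $R_{ij}=0$. Multiplying this equation by $m_{ij}+c_jm_{i+2,j}$ and using (\ref{factor}), we get
\begin{equation}
N_j=\lambda_i(\nu_{ij}+r_j).
\end{equation}
Comparison with (\ref{Ni}) shows that $i\to j$ implies $N_j<N_i$. It also shows that two arrows leaving $i$ would imply $N_{i-1}+N_{i+1}<N_i$, which (\ref{balance}) forbids.

Rotate the indices so that $N_1$ is smallest. By (\ref{balance}), $N_3$ is then largest. The only possible arrows are $2\to1$, $4\to1$, $3\to2$ and $3\to4$, and the last two do not both occur. Exchanging $2$ and $4$ if necessary removes $3\to2$. This is the required form.

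If some $\mu_{ij}$ vanish, add $\epsilon$ to all of them. The point stays quantum, so the above applies. As $\epsilon\to0$ the angles remain in a compact subinterval of $(0,\pi/2)$. Along a subsequence the permutation is constant and the solutions converge. Their limit has the required form.
\end{proof}

\begin{theorem}
A no-signaling distribution in $2222$ with $h>0$ is quantum iff, for some $\varphi\in(0,\pi/2)$ and after some permutation $i\mapsto k\pm i$, the numbers (\ref{nu}) are nonnegative and satisfy (\ref{exact}).
\end{theorem}

\begin{proof}
Suppose that the condition holds, and set the other five $\nu_{ij}$ equal to $\mu_{ij}$. The three lines of (\ref{nu}) imply constraints $3$, $4$ and $2$ of (\ref{system}), and (\ref{exact}) is constraint $1$. By Lemma~\ref{lem:system} the distribution is quantum.

Conversely, let $\nu'$ be the solution given by Lemma~\ref{lem:tree}, and evaluate (\ref{nu}) at its angle. Constraint $3$ gives $\nu_{34}\ge\nu'_{34}$. Since $W$ increases in both arguments, constraint $4$ then gives $\nu_{41}\ge\nu'_{41}$. Constraint $2$ gives $\nu_{21}\ge\nu'_{21}$. So the three numbers are nonnegative, and constraint $1$ for $\nu'$ implies (\ref{exact}).
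\end{proof}

\end{document}
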